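# The sharp range in which holomorphic sections approximate smooth sections on a curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth projective complex curve of genus $g\ge2$, with canonical bundle $K$, and let $L$ be a line bundle of degree $n\ge1$. Let $U(L)$ be the space of holomorphic sections of $L$ with only simple zeros. Let $\mathbb U(L)$ be the space of smooth sections whose zeros are isolated and of index $1$, with the $C^\infty$ topology. We study the inclusion
$$i:U(L)\hookrightarrow \mathbb U(L).$$

An inclusion is *$k$-connected* if every relative disc of dimension $\le k$ can be pushed into the subspace, fixing its boundary. It then induces isomorphisms on homotopy groups, and on cohomology with any local coefficients, in degrees $<k$.

### Previous results

* I. Banerjee [B1] showed that $i^*$ is an isomorphism on $H^k(-;\mathbb Z)$ for $2k\le n-2g$. He also showed that $\mathbb U(L)$ is aspherical. Its fundamental group $K_n$ is an extension by $\mathbb Z$ of the kernel of the map from the surface braid group to $H_1(X;\mathbb Z)$.
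* Aumonier [A] proved, in every dimension, that for $d$-jet ample $L$ the space $U(L)$ has the integral homology of a space of continuous sections of a jet bundle in degrees $<(d-1)/2$. On a curve one can take $d=n-2g$, and no larger $d$ once $n\ge 3g-2$.
* O. Banerjee [B2] and Aumonier [A] computed the rational cohomology in such a range; see also Das–Howe [DH].
* Dolgachev–Libgober [DL] and Shimada [Sh] determined $\pi_1(U(L)/\mathbb C^*)$ for general $L$ of large degree.

The cohomological ranges in [B1], [A] and [B2] all grow like $n/2$.

### New results

We obtain a range growing like $n$, prove it for homotopy groups, and determine the exact connectivity in both the general case and the worst case. Put
$$C(L)=\{D\in|L| : \text{some nonzero holomorphic 1-form vanishes at every point of }\operatorname{supp}D\},$$
and let $\delta(L)=\dim C(L)$, with $\dim\emptyset=-1$. We will see that $\delta(L)\le g-1$, and that for $k\ge 0$ the set $\{\delta\ge k\}\subset\operatorname{Pic}^nX$ is Zariski closed of codimension at least $k+1$. In particular $\delta(L)=-1$ for general $L$.

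**Theorem A.** *The inclusion $i$ is $(n-g-1-\delta(L))$-connected. In particular it is $(n-2g)$-connected for every $L$, and $(n-g)$-connected for general $L$.*

Both bounds are optimal on every curve. Let $A$ be the degree $2$ hyperelliptic bundle if $X$ is hyperelliptic, and let $A=K$ otherwise.

**Theorem B.**

1. *If $\delta(L)=-1$ and $n>g$, then $i^*$ is not surjective on $H^{n-g}(-;\mathbb Q)$.*
2. *If $n\ge2g$, then $i$ fails to be $(n-2g+1)$-connected if and only if $L$ is a power of $A$.*

For general $L$ we also obtain all the Betti numbers, including the unstable ones. Define $\beta_k$ and $\gamma_k$ by
$$\sum\beta_kt^k=\frac{1+t^3}{(1-t^2)^{2g}},\qquad \sum\gamma_kt^k=(1+t)\sum\beta_kt^k .$$

**Theorem C.** *For every $L$, we have $b_k(U(L))=\gamma_k$ for $k<n-g-1-\delta(L)$. If $\delta(L)=-1$ and $N=n-g\ge1$, the Poincaré polynomial of $U(L)$ is*
$$(1+t)\Big(\sum_{k=0}^{N}\beta_kt^k+e\,t^N\Big),\qquad e=\binom{N+4g-3}{N}-[t^N]\frac{1-t+t^2}{(1-t^2)^{2g}},$$
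*and $e>0$.*

**Corollary D.** *If $n\ge2g+2$, then for every $L$ we have $\pi_1U(L)\cong K_n$ and $\pi_kU(L)=0$ for $2\le k<n-2g$, but $U(L)$ is not aspherical. If $\delta(L)=-1$ and $n\ge g+2$, then $\pi_1U(L)\cong K_n$, and the universal cover of $U(L)$ is homotopy equivalent to a nontrivial wedge of $(n-g)$-spheres.*

We do not determine the exact connectivity when $0\le\delta(L)\le g-2$. The failure in Theorem B(2) is detected on a finite cover, and we make no claim that constant coefficients detect it.

### Method and credit

Following [B1], we compare a fibre of the Abel–Jacobi map on configuration space with its homotopy fibre. We do this by Morse theory, in the tradition of Andreotti–Frankel, Bott and Hamm–Lê [HL]. The geometric input is that a holomorphic 1-form has finitely many zeros. This confines all critical points near a small set, along which we can prescribe the Levi form of the Morse function.

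Related Morse theory on abelian covers of compact manifolds appears in [Si] and [LP]. The Abel–Jacobi cover in degree $2g-2$ is also used in the preprint [N] on strata of abelian differentials, of which I have seen only excerpts. Standard facts about curves and symmetric products are in [ACGH].

## 2. A finite-dimensional model

This section reproves the comparison of [B1] in the form we need.

Let $S=\operatorname{Sym}^nX$, let $\Delta\subset S$ be the hypersurface of non-reduced divisors, and put $B=S\setminus\Delta$. Let $V$ be the space of antiholomorphic 1-forms. The map $\alpha\mapsto L_\alpha=(L,\bar\partial+\alpha)$ is the universal covering $V\to\operatorname{Pic}^nX$. Put
$$\tilde S=\{(D,\alpha)\in S\times V:\mathcal O(D)\cong L_\alpha\},\qquad f(D,\alpha)=\alpha .$$
Then $\tilde S\to S$ is a $\mathbb Z^{2g}$-covering, $f$ is proper and holomorphic, and $f^{-1}(0)=|L|$. We often denote a point of $\tilde S$ just by $D$. Let $\tilde\Delta$ and $\tilde B$ be the preimages of $\Delta$ and $B$, and put
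$$M=\tilde B\cap f^{-1}(0)=U(L)/\mathbb C^* .$$

Fix a basis $\omega_1,\dots,\omega_g$ of $H^0(K)$, and write $\omega_a=\sum a_j\omega_j$ for $a\in\mathbb C^g$. By Abel's theorem we can identify $V$ with $\mathbb C^g$ so that, after pulling back to $X^n$,
$$\sum_j a_j\,df_j=\sum_{k=1}^n\omega_a(x_k).\tag{1}$$

Let $\hat S$ be the space of nonzero smooth sections $s$ of $L$ satisfying $(\bar\partial+\alpha)s=0$ for some $\alpha\in V$. The form $\alpha=-\bar\partial s/s$ and the divisor of $s$ depend continuously on $s$. This gives a map $\hat S\to\tilde S$.

Let $G$ be the group of smooth maps $u:X\to\mathbb C^*$ with $\bar\partial u/u\in V$. By the Hodge decomposition $\Omega^{0,1}=V\oplus\bar\partial C^\infty(X)$, each homotopy class of maps $X\to\mathbb C^*$ contains exactly one $\mathbb C^*$-orbit of elements of $G$. Hence $G\cong\mathbb C^*\times H^1(X;\mathbb Z)$.

Fix $x_0\in X$. On any symmetric product, let $h$ be the cohomology class of the divisor $\{D: x_0\in \operatorname{supp}D\}$.

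**Lemma 2.1.** *The map $\hat S\to S$ is a principal $G$-bundle. The map $\hat S\to\tilde S$ is a principal $\mathbb C^*$-bundle whose Chern class is the pullback of $\pm h$.*

*Proof.* The fibres are free orbits of the stated groups, so it suffices to construct local sections. Let $s_0\in\hat S$ have divisor $\sum m_kx_k$. Choose disjoint coordinate discs centred at the $x_k$, and a cutoff function $\theta$ equal to $1$ near their centres. A nearby divisor $D$ is given by monic polynomials $P_k$ close to $z^{m_k}$. Put
$$\sigma_D=(s_0/z^{m_k})\big(z^{m_k}+\theta\,(P_k-z^{m_k})\big)$$
on the $k$-th disc, and $\sigma_D=s_0$ elsewhere.

The form $\bar\partial\sigma_D/\sigma_D$ extends smoothly over $X$ and depends continuously on $D$. Write it as $-\alpha_D+\bar\partial v_D$, with $\alpha_D\in V$ and $v_D$ of mean zero. Then $D\mapsto e^{-v_D}\sigma_D$ is a local section through $s_0$.

In these trivialisations, the $\mathbb C^*$-equivariant function $s\mapsto s(x_0)$ is a nowhere zero multiple of a local equation of $\{x_0\in \operatorname{supp}D\}$. This gives the Chern class. ∎

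Let $\hat B\subset\hat S$ be the part lying over $B$. Then $U(L)\subset\hat B\subset\mathbb U(L)$.

**Proposition 2.2.** *The inclusion $\hat B\subset\mathbb U(L)$ is a weak equivalence. Consequently $i$ is $k$-connected if and only if $M\subset\tilde B$ is.*

*Proof.* Taking zeros defines a continuous map $\mathbb U(L)\to B$. It is a fibre bundle, because small motions of a configuration are realised continuously by diffeomorphisms supported in discs over which $L$ is trivial. It therefore suffices to compare the fibres $Gs_0\subset F$ of $\hat B$ and $\mathbb U(L)$ over a configuration $D$.

Let $F'$ be the space of nowhere zero smooth sections on $X\setminus D$ with winding number $1$ about each puncture. Give it the topology of smooth convergence on compact sets. Division by $s_0$ identifies $F'$ with the union of the components of $C^\infty(X\setminus D,\mathbb C^*)$ indexed by $H^1(X;\mathbb Z)\subset H^1(X\setminus D;\mathbb Z)$. Each component is a translate of $C^\infty(X\setminus D,\mathbb C)/2\pi i\mathbb Z\simeq\mathbb C^*$. So $Gs_0\to F'$ is a weak equivalence.

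It remains to show that restriction $F\to F'$ is a weak equivalence. Let $\varphi$ be a map from a closed disc to $F'$ whose restriction to the boundary is a continuous map to $F$. Take a locally finite partition of unity $(\theta_j)_{j\ge1}$ on $X\setminus D$ with compact supports. By compactness of the disc there are constants $c_j>0$ such that, for every point $p$ of the disc,
$$c_j\|\theta_j\|_{C^j}\le2^{-j},\qquad c_j\|\theta_j\varphi(p)\|_{C^j}\le2^{-j}.$$
Then $\psi=\sum c_j\theta_j$ is smooth on $X$ and positive exactly off $D$. Moreover $\psi\varphi$, extended by zero over $D$, is a continuous map to $F$. The homotopy $(1-t+t\psi)\varphi$ lies in $F'$, and on the boundary it is a continuous homotopy in $F$. Thus $F\to F'$ is a weak equivalence.

The last assertion follows because $(\hat B,U(L))$ is a $\mathbb C^*$-bundle over $(\tilde B,M)$. ∎

The space $B$ is aspherical (Fadell–Neuwirth), and $\pi_1B\to H_1(X;\mathbb Z)$ is onto. Hence $\tilde B$ and $\mathbb U(L)$ are connected and aspherical.

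## 3. Weights and their Levi forms

Let
$$\Lambda=\{(D,[a])\in S\times\mathbb P^{g-1}:\omega_a\text{ vanishes on }\operatorname{supp}D\}.$$
This is a closed algebraic set with finite fibres over $\mathbb P^{g-1}$. Its image $C\subset S$ therefore has dimension at most $g-1$. The set $C(L)$ is the fibre of $C\to\operatorname{Pic}^nX$ over $L$. Semicontinuity of fibre dimension gives the properties of $\delta$ stated in the introduction.

Write $\operatorname{Lev}u$ for the Levi form of a real function $u$. A *weight* is a smooth function $\rho:\tilde B\to[0,\infty)$ which, near each point of $\tilde S$, has the form
$$\rho=-\log|\mathrm{disc}|^2+(\text{smooth function}),$$
where $\mathrm{disc}$ is a local equation of $\tilde\Delta$. A suitably scaled Hermitian metric on $\mathcal O_S(\Delta)$ gives a weight. The Levi form of a weight extends smoothly to $\tilde S$.

**Lemma 3.1.** *Let $\rho$ be a weight. Suppose that $D_\nu\in\tilde B$ converge to $D\in\tilde S$, that unit vectors $a_\nu\in\mathbb C^g$ converge to $a$, and that*
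$$\sum_ja_{\nu j}\,df_j=t_\nu\,\partial\rho\quad\text{at }D_\nu .$$

1. *If $D\in\tilde\Delta$, then $t_\nu\to0$.*
2. *If $t_\nu\to0$, then $\omega_a$ vanishes on $\operatorname{supp}D$.*

*Proof.* Write $D=\sum m_kx_k$ with the $x_k$ distinct, and choose a coordinate $z$ centred at $x_k$. A nearby divisor has points $z_1,\dots,z_{m_k}$ near $x_k$. Translation and dilation of these points define holomorphic vector fields near $D$ in $\tilde S$:
$$v_k=\sum_l\partial/\partial z_l,\qquad w_k=\sum_lz_l\,\partial/\partial z_l .$$
The field $w_k$ vanishes at $D$. Take $\mathrm{disc}$ to be the product, over all $k$, of the factors $\prod_{l<l'}(z_l-z_{l'})^2$. Then $v_k(\mathrm{disc})=0$ and $w_k(\mathrm{disc})=m_k(m_k-1)\,\mathrm{disc}$. So along the sequence, $\partial\rho(v_k)$ is bounded and $\partial\rho(w_k)\to-m_k(m_k-1)$.

For (1), choose $k$ with $m_k\ge2$ and evaluate the equation on $w_k$. The left side tends to $0$, so $t_\nu\to 0$.

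For (2), evaluate it on $v_k$. The right side tends to $0$, and by formula (1) the left side tends to $m_k(\omega_a/dz)(x_k)$. ∎

Fix $R>0$ and put
$$E=\{D\in\tilde S:\ 0<|f(D)|\le R,\ \ \omega_{\overline{f(D)}}\text{ vanishes on }\operatorname{supp}D\}.$$

**Lemma 3.2.** *The set $E$ is compact.*

*Proof.* Since $f$ is proper and $\Lambda$ is closed, we need only exclude a sequence $D_\nu\in E$ converging to a point $D$ with $f(D)=0$. Order the points of $D_\nu$ and pass to a subsequence, so that the resulting tuples $x^\nu$ converge to some $x\in X^n$. Regard $f$ as a holomorphic map near $x$.

By (1), $\partial|f|^2=\sum_k\omega_{\bar f}(x_k)$. So the $x^\nu$ are critical points of the real analytic function $|f|^2$, with nonzero critical values. By the Łojasiewicz gradient inequality, all critical points near $x$ have value $|f(x)|^2=0$. This is a contradiction. ∎

Write $[f]:\{f\ne0\}\to\mathbb P^{g-1}$ for the projectivisation of $f$, and $\delta=\delta(L)$.

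**Lemma 3.3.** *There are a weight $\rho$ and open subsets $O_1\supset C(L)$ and $O_2\supset E$ of $\tilde S$ such that:*

1. *on $O_1$, the form $\operatorname{Lev}\rho$ has at least $n-\delta$ negative eigenvalues, and $O_1=\emptyset$ if $\delta=-1$;*
2. *on $O_2$, we have $f\neq0$ and $\operatorname{Lev}\rho$ is negative definite on $\ker d[f]$.*

*Proof.* Both conditions are open, so it suffices to arrange them at the points of the disjoint compact sets $C(L)$ and $E$. Start with a weight pulled back from $S$, with Levi form $\kappa$. We add smooth functions supported in disjoint compact neighbourhoods of these two sets. At the end we add a constant to restore $\rho\ge0$.

*Along $E$.* For $b\in\mathbb P^{g-1}$, the set $\Lambda_b=\{D\in S:(D,\bar b)\in\Lambda\}$ is finite. Choose $u_b\in C^\infty(S)$ such that $\kappa+\operatorname{Lev}u_b$ is negative definite at its points. Since $\Lambda$ is compact, the same holds on $\Lambda_{b'}$ for all $b'$ in a neighbourhood of $b$.

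Take a partition of unity $(\theta_l)$ on $\mathbb P^{g-1}$ subordinate to finitely many such neighbourhoods, centred at points $b_l$. On $\{f\ne0\}$ put
$$u=\sum_l(\theta_l\circ[f])\,u_{b_l}.$$
Since $[f]$ is holomorphic, the terms involving derivatives of $\theta_l$ vanish on $\ker d[f]$. On that subspace we therefore have
$$\kappa+\operatorname{Lev}u=\sum_l(\theta_l\circ[f])(\kappa+\operatorname{Lev}u_{b_l}).$$
This is negative definite at points of $E$. Multiply $u$ by a cutoff equal to $1$ near $E$.

*Along $C(L)$.* We use a standard construction from the theory of $q$-convexity; compare [D]. We show that the required negativity can be arranged along any compact analytic set $Y$ of dimension $\le\delta$, by a function supported in a given neighbourhood of $Y$.

Induct on $\dim Y$, the empty set being trivial. We may then assume that $\kappa$ already has $n-\delta$ negative eigenvalues on an open set $O\supset\operatorname{Sing}Y$. Put
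$$u=\sum_l\theta_l\sum_m|p_{lm}|^2 .$$
Here the $\theta_l\ge0$ are finitely many cutoffs with positive sum on $Y$, and the $p_{lm}$ generate the ideal of $Y$ near $\operatorname{supp}\theta_l$.

At points of $Y$ we have $\operatorname{Lev}u=\sum\theta_l|dp_{lm}|^2\ge0$, and at smooth points the kernel of this form is $TY$. On the compact set $Y\setminus O$, for large $c$, the form $\kappa-c\operatorname{Lev}u$ is negative definite on the orthogonal complement of $TY$ in a fixed Hermitian metric. That complement has dimension at least $n-\delta$. On $Y\cap O$, subtracting $c\operatorname{Lev}u$ preserves the existing negativity. So adding $-cu$ completes the induction. ∎

## 4. Proof of Theorem A

We use two standard facts. The *index* of a possibly degenerate Hessian is its number of negative eigenvalues.

**(L)** *If the Levi form at a critical point is negative definite on a complex subspace of dimension $q$, then the index is at least $q$.*

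Indeed, the Hessian $Q$ satisfies $Q(v)+Q(iv)<0$ for nonzero $v$ in that subspace. A real subspace $P$ of it on which $Q\ge0$ thus satisfies $P\cap iP=0$, and so has real dimension at most $q$.

**(M)** *Let $W$ be a manifold with boundary and $\Theta:W\to[0,\infty)$ a proper smooth function. Let $c_0<c_1$ be regular values of $\Theta$ and of $\Theta|_{\partial W}$. Call a point of $\Theta^{-1}[c_0,c_1]$ relevant if it is an interior critical point, or a critical point of $\Theta|_{\partial W}$ at which the inward derivative of $\Theta$ is $\ge0$. Suppose every relevant point has index at least $q$, computed on $\partial W$ in the second case. Then $\{\Theta\le c_0\}\subset\{\Theta\le c_1\}$ is $(q-1)$-connected.*

For a Morse function this is Morse theory on a manifold with boundary [GM]: each relevant point attaches one cell, of dimension equal to its index, and the other boundary critical points do not change the homotopy type. The general case follows by a $C^2$-small perturbation. The hypothesis survives such a perturbation by compactness, since limits of relevant points are relevant and the index is lower semicontinuous. When interior critical points converge to the boundary, we also use that a Hessian has index at least that of its restriction to a subspace.

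Put $q=n-g-\delta$. Let $\varphi$ be a map from a closed disc of dimension $<q$ to $\tilde B$, sending the boundary to $M$. By Proposition 2.2, it suffices to push $\varphi$ into $M$, fixing the boundary.

Choose $R>\max|f\circ\varphi|$, and take $\rho,O_1,O_2$ from Lemma 3.3. For $\varepsilon>0$ put
$$\Theta=|f|^2e^{\varepsilon\rho}\ \text{ on }\tilde B,\qquad \Psi=\log\Theta=\log|f|^2+\varepsilon\rho\ \text{ on }\tilde B\setminus M .$$
The equation $d\Psi=-\lambda\,d\rho$ is equivalent to
$$\sum_ja_j\,df_j=t\,\partial\rho,\qquad a=\bar f/|f|,\qquad t=-(\varepsilon+\lambda)|f| .\tag{2}$$
The form $\operatorname{Lev}\log|f|^2$ is the pullback of the Fubini–Study form under $[f]$. It therefore vanishes on $\ker d[f]$, which contains $\ker df$.

**Step 1: interior critical points.** We claim that, for small $\varepsilon$, every critical point of $\Psi$ with $0<|f|\le R$ lies in $O_1\cup O_2$.

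Otherwise take $\varepsilon_\nu\to0$ and critical points $D_\nu\notin O_1\cup O_2$. After passing to a subsequence, $D_\nu\to D\notin O_1\cup O_2$ and $a_\nu\to a$. In (2) we have $\lambda=0$, so $t_\nu\to0$. By Lemma 3.1, $\omega_a$ vanishes on $\operatorname{supp}D$. Hence $D\in C(L)$ if $f(D)=0$, and $D\in E$ otherwise. This is a contradiction.

Fix such an $\varepsilon$, small enough that also $\Theta\circ\varphi<R^2$. At a critical point in $O_1$, the form $\operatorname{Lev}\Psi$ equals $\varepsilon\operatorname{Lev}\rho$ on $\ker df$, which has codimension at most $g$. It is therefore negative definite on a subspace of dimension at least $n-\delta-g=q$. At a critical point in $O_2$, it is negative definite on $\ker d[f]$, which has dimension at least $n-g+1\ge q$. By (L), the index is at least $q$ in both cases.

**Step 2: boundary critical points.** We claim that, for large $T$, every point satisfying
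$$\rho\ge T,\qquad 0<|f|\le R,\qquad d\Psi=-\lambda\,d\rho\ \text{ for some }\lambda\ge0$$
lies in $O_1$.

Otherwise a sequence of such points converges to some $D\in\tilde\Delta\setminus O_1$, with $a_\nu\to a$. By Lemma 3.1, $t_\nu\to0$ and $\omega_a$ vanishes on $\operatorname{supp}D$. By (2), $|f(D_\nu)|\le|t_\nu|/\varepsilon\to0$. So $D\in C(L)$, a contradiction.

Fix such a $T$ which is a regular value of $\rho$ and exceeds $\max\rho\circ\varphi$. Put $W=\{\rho\le T\}$. This set is closed in $\tilde S$, and $\Theta\ge|f|^2$, so $\Theta$ is proper on $W$.

Consider a critical point of $\Psi|_{\partial W}$ with $0<|f|\le R$ and nonnegative inward derivative. There $d\Psi=-\lambda\,d\rho$ with $\lambda\ge0$, so the point lies in $O_1$. The Hessian of $\Psi|_{\partial W}$ is the restriction to $T\partial W$ of the Hessian of
$$\Psi+\lambda\rho=\log|f|^2+(\varepsilon+\lambda)\rho ,$$
which has a critical point there. By (2), the complex subspace $\ker df$ lies in $T\partial W$. On it, the Levi form of $\Psi+\lambda\rho$ is $(\varepsilon+\lambda)\operatorname{Lev}\rho$. As in Step 1, this is negative definite on a complex subspace of dimension at least $q$. The argument for (L), applied inside that subspace, shows that the index on $\partial W$ is at least $q$.

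**Step 3: conclusion.** The set $M$ is a closed analytic subset of $\tilde B$, so the pair $(\tilde B,M)$ can be triangulated. Hence some open neighbourhood $O$ of $M$ strongly deformation retracts onto $M$.

By Sard's theorem and properness, we can choose regular values $0<c_0<c_1<R^2$ of $\Theta|_W$ and $\Theta|_{\partial W}$ such that
$$\Theta\circ\varphi<c_1,\qquad W\cap\{\Theta\le c_0\}\subset O .$$
On $\{\Theta\le c_1\}$ we have $|f|\le R$. Away from $M$, the functions $\Theta$ and $\Psi$ have the same critical points and indices. By Steps 1 and 2 and (M), the map $\varphi$ can be pushed into $W\cap\{\Theta\le c_0\}$, fixing its boundary. The retraction of $O$ then pushes it into $M$. ∎

## 5. The worst case: proof of Theorem B(2)

If $\delta(L)\le g-2$, then $i$ is $(n-2g+1)$-connected by Theorem A. So Theorem B(2) follows from the next two statements.

**Lemma 5.1.** *If $\delta(L)=g-1$, then $L$ is a power of $A$.*

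*Proof.* The projective set $\Lambda\cap(|L|\times\mathbb P^{g-1})$ has dimension $g-1$ and finite fibres over $\mathbb P^{g-1}$. It therefore maps onto $\mathbb P^{g-1}$.

Take a small ball of forms $\omega$ with simple zeros $x_1(\omega),\dots,x_{2g-2}(\omega)$. The ball is covered by the finitely many analytic sets $\{\omega:\sum m_kx_k(\omega)\in|L|\}$, where $m_k\ge0$ and $\sum m_k=n$. One of these sets is the whole ball. Fix the corresponding $m_k$.

Suppose $X$ is not hyperelliptic. Differentiating in the direction $\eta\in H^0(K)$ and using (1) gives
$$\sum_km_k\operatorname{Res}_{x_k}(\eta\xi/\omega)=0\qquad\text{for all }\eta,\xi\in H^0(K).$$
By Max Noether's theorem, the products $\eta\xi$ span $H^0(K^2)$. So the forms $\eta\xi/\omega$ span $H^0(K(\sum x_k))$, and their residue vectors span the space of all vectors with sum zero. Hence the $m_k$ are all equal, and $L$ is a power of $K$.

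Suppose $X$ is hyperelliptic, with involution $\iota$. The zeros of $\omega$ form $g-1$ pairs $x_k,\iota x_k$, and the pairs move independently. Let $m_k,m_k'$ be the multiplicities on a pair. Moving only this pair and using $\iota^*\xi=-\xi$ gives $(m_k-m_k')\xi(x_k)=0$ for all $\xi\in H^0(K)$. Since $K$ has no base points, $m_k=m_k'$. So $L$ is a power of $A$. ∎

**Proposition 5.2.** *If $L=A^m$ and $n\ge2g$, then $M\subset\tilde B$ is not $(n-2g+1)$-connected.*

*Proof.* Let $P\to\tilde B$ be the finite covering obtained by ordering the points, and let $P_0$ be the preimage of $M$. It suffices to show that $H^{n-2g}(P)\to H^{n-2g}(P_0)$ is not surjective.

No nonzero holomorphic 1-form has $n$ distinct zeros, so $f:P\to\mathbb C^g$ is a submersion by (1). Let $\tau$ generate $H^{2g}(\mathbb C^g,\mathbb C^g\setminus0)$. The Thom isomorphism
$$H^{n-2g}(P_0)\cong H^n(P,P\setminus P_0)$$
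sends the restriction of a class $\xi\in H^{n-2g}(P)$ to $\xi\cup f^*\tau$.

For $a\ne0$, put $P_a=\{\operatorname{Re}\sum a_jf_j>0\}\subset P\setminus P_0$. The class $\tau$ restricts to zero in the cohomology of $\mathbb C^g$ relative to a half-space. So every class $\xi\cup f^*\tau$ restricts to zero in $H^n(P,P_a)$. We construct a class in $H^n(P,P\setminus P_0)$ that does not.

Write $\deg A=2r$. For both choices of $A$ we have $\dim|A|=r$. Let $Z'\subset X^n$ be the set of tuples in which each of the $m$ consecutive blocks of $2r$ points is a reduced divisor in $|A|$. This is a complex submanifold of dimension $mr=n/2$. The tuples in $Z'$ with all $n$ points distinct form a closed complex submanifold $Z\subset P_0\subset P$. Its Thom class in $P$ gives a class $\zeta\in H^n(P,P\setminus P_0)$.

Choose $\omega_a$ with simple zeros, and choose $D_0\in|A|$ with $D_0\le\operatorname{div}\omega_a$. Let $y\in Z'$ list $D_0$ in each of its $m$ blocks. Near each point of $D_0$, choose a centred coordinate $z$ with $\omega_a=d(z^2)$. This gives coordinates $z_1,\dots,z_n$ near $y$. By (1), the branch of $f$ vanishing at $y$ satisfies
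$$\sum_j a_jf_j=z_1^2+\dots+z_n^2 .$$
This branch vanishes on $Z'$ near $y$. So $T_yZ'$ is isotropic for $\sum z_k^2$ and contains no nonzero real vector. A small closed ball $\Gamma\subset\mathbb R^n$ centred at $0$ therefore meets $Z'$ only at $y$, and does so transversally. Moreover $\sum z_k^2>0$ on $\partial\Gamma$.

Translate $\Gamma$ by $\sqrt{-1}\,s\,(1,2,\dots,n)$ for small $s>0$. The coordinates now have distinct imaginary parts, so the translated ball consists of configurations of distinct points. Using the chosen branch of $f$, it lifts to $P$. For small $s$, its boundary lies in $P_a$, and it still meets $Z$ transversally in exactly one point. So $\zeta$ evaluates to $\pm1$ on it, and $\zeta$ restricts nontrivially to $H^n(P,P_a)$. ∎

## 6. Betti numbers

In this section coefficients are rational.

**Proposition 6.1.** *We have $b_k(\mathbb U(L))=\gamma_k$ for $k\le n-3$, and $b_{n-2}(\mathbb U(L))\le\gamma_{n-2}$.*

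*Proof.* By Proposition 2.2 we may work with $\hat B$. We use the alternating resolution of [B2] and [DH].

For $0\le p\le n/2$, put $m=n-2p$. Let $Y_p$ be the pullback of $\hat S$ along
$$X^p\times\operatorname{Sym}^mX\to S,\qquad(x,D')\mapsto2\textstyle\sum x_k+D' .$$
The map $\pi_p:Y_p\to\hat S$ is proper with finite fibres. A superscript $\mathrm{sgn}$ denotes the sign-isotypic part for the action of $\mathfrak S_p$. With $j:\hat B\hookrightarrow\hat S$, alternating sums of pullbacks give a complex of sheaves
$$0\to j_!\mathbb Q\to\mathbb Q\to\pi_{1*}\mathbb Q\to(\pi_{2*}\mathbb Q)^{\mathrm{sgn}}\to\cdots .$$
It is exact. Over a reduced divisor this is clear. Over a non-reduced divisor, the stalk is the augmented cochain complex of the simplex spanned by the multiple points.

The space $Y_p$ is an oriented manifold of real dimension $2(n+1-p)$, and $\mathfrak S_p$ preserves its orientation. Compactly supported cohomology and Poincaré duality give a spectral sequence
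$$E^1_{p,q}=H_q(Y_p)^{\mathrm{sgn}}\ \Longrightarrow\ H_{p+q}(\hat B),\qquad d^s:E^s_{p,q}\to E^s_{p+s,\,q-s-1}.\tag{3}$$

The projection $Y_p\to X^p$ is a fibre bundle, pulled back from one over $\operatorname{Sym}^pX$. By Lemma 2.1, its fibre $\Phi$ is the homotopy fibre of the map
$$\operatorname{Sym}^mX\to\operatorname{Pic}^mX\times\mathbb{CP}^\infty$$
given by the Abel–Jacobi map and $\pm h$.

This map is $m$-connected. For $m\ge2g-1$, this holds because $\operatorname{Sym}^mX$ is a $\mathbb P^{m-g}$-bundle over $\operatorname{Pic}^mX$ and $h$ restricts to the hyperplane class. For smaller $m$ it follows by descending induction from the Lefschetz hyperplane theorem, since $\operatorname{Sym}^mX$ is an ample divisor in $\operatorname{Sym}^{m+1}X$. Thus $\tilde H_b(\Phi)=0$ for $b<m$.

Next, for any local system $\mathcal V$ pulled back from $\operatorname{Sym}^pX$, we have
$$H_a(X^p;\mathcal V)^{\mathrm{sgn}}=0\qquad\text{for }a<p-1.$$
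To see this, give $X$ a cell structure with one vertex, and give $X^p$ the product structure. A cell of dimension $<p-1$ has at least two vertex factors. The transposition of those factors acts trivially on that cell's summand in the cellular chain complex, so antisymmetrisation kills the summand.

Apply these two vanishing statements to the relative Serre spectral sequence
$$H_a(X^p;\tilde H_b(\Phi))^{\mathrm{sgn}}\Longrightarrow H_{a+b+1}(X^p,Y_p)^{\mathrm{sgn}}.$$
The target vanishes in degrees $\le m+p-1$. Hence
$$E^1_{p,q}\cong H_q(X^p)^{\mathrm{sgn}}\qquad\text{for }p+q\le n-2 .$$
For $p>n/2$, both sides vanish in this range.

By the Künneth formula,
$$\bigoplus_pH_*(X^p)^{\mathrm{sgn}}\cong{\textstyle\bigwedge} H_0(X)\otimes\operatorname{Sym}H_1(X)\otimes{\textstyle\bigwedge} H_2(X).$$
Graded by $p+q$, this has Poincaré series $\sum\gamma_kt^k$, and it is concentrated in the strip $|q-p|\le1$. The differential $d^s$ in (3) lowers $p+q$ by $1$ and lowers $q-p$ by $2s+1\ge3$. So every differential with source in total degree $\le n-2$ vanishes. Both assertions follow. ∎

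Since $g\ge2$, Theorem A and Proposition 6.1 give the first assertion of Theorem C.

Now assume $\delta(L)=-1$ and $N=n-g\ge1$. The system $|L|$ is nonempty. The bundle $L$ is nonspecial, since otherwise $C(L)=|L|$. So $|L|=\mathbb P^N$.

The set $M$ is nonempty by Theorem A. It is not all of $|L|$, because every pencil on $X$ has a non-reduced member by Riemann–Hurwitz. Thus $M$ is the complement of a nonempty hypersurface in $\mathbb P^N$. It is therefore affine, and has the homotopy type of a finite complex of dimension at most $N$. The hyperplane class is torsion on $M$, so the Gysin sequence gives, for Poincaré polynomials,
$$P_{U(L)}(t)=(1+t)P_M(t).\tag{4}$$

**Lemma 6.2.** *Under these assumptions, $\chi(M)=(-1)^N\binom{N+4g-3}{N}$.*

*Proof.* For a partition $\pi$ of $\{1,\dots,n\}$ into blocks of sizes $m_1,\dots,m_k$, let $Q_\pi$ be the fibre over $L$ of
$$X^k\to\operatorname{Pic}^nX,\qquad x\mapsto\mathcal O(\textstyle\sum m_lx_l).$$
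Möbius inversion on the partition lattice gives
$$n!\,\chi(M)=\sum_\pi\chi(Q_\pi)\prod_l(-1)^{m_l-1}(m_l-1)!\,.$$

Since $C(L)=\emptyset$, formula (1) shows that $L$ is a regular value of each of these maps. So $Q_\pi$ is empty if $k<g$, and otherwise is smooth with trivial normal bundle. In the latter case $\chi(Q_\pi)=\int_{Q_\pi}c_{k-g}(X^k)$.

The class $c_{k-g}(X^k)$ is a sum over $g$-element subsets $I\subset\{1,\dots,k\}$. The term for $I$ is $(2-2g)^{k-g}$ times the class of $X^I\times\{\mathrm{pt}\}$. The map from $X^I\times\{\mathrm{pt}\}$ to $\operatorname{Pic}^nX$ has degree $g!\prod_{l\in I}m_l^2$: the degree is $g!$ when all weights are $1$, and the weights multiply the complex Jacobian determinant by $\prod_{l\in I} m_l$. In all cases, therefore,
$$\chi(Q_\pi)=g!\,[u^g]\prod_l(2-2g+m_l^2u).$$
The exponential formula now gives
$$\begin{aligned}\chi(M)&=g!\,[u^gt^n]\exp\sum_{m\ge1}(-1)^{m-1}(2-2g+m^2u)\frac{t^m}{m}\\&=g!\,[u^gt^n]\,(1+t)^{2-2g}\exp\frac{ut}{(1+t)^2}\\&=[t^N](1+t)^{2-4g}.\end{aligned}$$
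This is the stated number. ∎

**Proof of Theorems C and B(1).** By (4) and the first assertion of Theorem C, $b_k(M)=\beta_k$ for $k<N$. Also $b_k(M)=0$ for $k>N$. We have
$$\sum_{k\le N}(-1)^{N-k}\beta_k=[t^N]\frac{1-t+t^2}{(1-t^2)^{2g}} .\tag{5}$$
So Lemma 6.2 gives $b_N(M)=\beta_N+e$, and (4) gives the stated Poincaré polynomial.

If $N$ is odd, the coefficient (5) is negative. If $N=2j\ge2$, it is at most $\binom{j+2g}{j}$, which is less than $\binom{2j+4g-3}{2j}$. Hence $e>0$. This proves Theorem C.

Finally, $N\le n-2$, so Proposition 6.1 gives
$$b_N(U(L))=\gamma_N+e>\gamma_N\ge b_N(\mathbb U(L)).$$
This proves Theorem B(1). ∎

As a check, take $N=1$. The formula gives $b_1(M)=4g-1$, and indeed a general pencil of degree $g+1$ has $4g$ branch points.

## 7. Proof of Corollary D

The statements about $\pi_1$ and the vanishing of higher homotopy groups follow from Theorem A and the asphericity of $\mathbb U(L)$.

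Suppose that $n\ge2g+2$ and that $U(L)$ is aspherical. Then $i$ is a weak equivalence, and hence so is $M\subset\tilde B$. So $\tilde B$ has finite-dimensional total rational homology. The Serre spectral sequence of the homotopy fibration $\tilde B\to B\to\operatorname{Pic}^nX$ gives $\chi(B)=\chi(\tilde B)\chi(\operatorname{Pic}^nX)=0$. But $\chi(B)=\binom{2-2g}{n}\neq0$, a contradiction.

Now let $\delta(L)=-1$ and $N=n-g\ge2$. Since $\pi_2\tilde B=0$, the group $\pi_1\mathbb C^*$ injects into $\pi_1\hat B$, and hence into $\pi_1U(L)$. The universal covers of $U(L)$ and $M$ are therefore homotopy equivalent. They are $(N-1)$-connected by Theorem A, and have the homotopy type of a complex of dimension at most $N$. So they are homotopy equivalent to a wedge of $N$-spheres. If the wedge were trivial, $i$ would be a weak equivalence, contradicting Theorem B(1). ∎
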